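\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\nh}{\nabla^{h}}
\newcommand{\nv}{\nabla^{v}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sol}{{\rm sol}}

\title[Exact inversion of X-ray transforms]{Exact inversion of X-ray transforms in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We invert the geodesic X-ray transform of functions and of solenoidal tensors of any order on negatively curved manifolds with strictly convex boundary, in every dimension and with trapped geodesics allowed. The inverse is a Neumann series. For functions, on a domain in a complete manifold with curvature in $[-b^2,-a^2]$, the error operator has norm at most $1-a^2/(35b^2)$, whatever the dimension, the volume, the derivatives of the curvature and the size of the trapped set. This bound persists for curvature of both signs if the index form is bounded below by $a^2$. The proof replaces the normal operator by an operator built from the Green function of the Jacobi equation, which is controlled by a velocity averaging estimate with absolute constants.
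\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $n\geq 2$ with strictly convex boundary. The X-ray transform of a symmetric $m$-tensor $f$ records its integrals along the geodesics which enter $M$ and leave it again. We write $SM$ for the unit tangent bundle, $\pl_-SM$ and $\pl_+SM$ for the strictly inward and outward vectors over $\pl M$, $\varphi_t$ for the geodesic flow and $\ell_+$ for the exit time. With $\pi_m^*f(x,v)=f_x(v,\dots,v)$, the transform is
\begin{equation}\label{defIm}
I_mf(x,v)=\int_0^{\ell_+(x,v)}\pi_m^*f(\varphi_t(x,v))\,dt,\qquad (x,v)\in\pl_-SM,\quad \ell_+(x,v)<\infty .
\end{equation}
The reconstruction problem asks for a formula giving $f$, or its solenoidal part if $m\geq1$, in terms of $I_mf$. In Euclidean and hyperbolic space such formulas are classical \cite{He}.

For simple manifolds, injectivity goes back to Mukhometov \cite{Mu} for functions, and to Pestov-Sharafutdinov \cite{PeSh} for tensors in non-positive curvature. Pestov-Uhlmann \cite{PeUh} reduced the inversion on a simple surface to a Fredholm equation, which Krishnan \cite{Kr} solved near constant curvature. In dimension $n\geq3$, Uhlmann-Vasy \cite{UhVa} and Stefanov-Uhlmann-Vasy \cite{StUhVa} invert the transform layer by layer along a strictly convex foliation. Uniqueness has recently been obtained on non-trapping surfaces with conjugate points \cite{TT,LG}.

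Less is known in the presence of \emph{trapping}. Let $\Gamma_-$ and $\Gamma_+$ be the sets of vectors whose orbit stays in $SM$ for all positive, respectively negative, times, and let $K=\Gamma_-\cap\Gamma_+$. A convex foliation cannot sweep past the geodesics of $K$. Guillarmou \cite{Gu2} proved that $I_0$ is injective if $K$ is hyperbolic and there are no conjugate points, and that $I_m$ is solenoidally injective if in addition the curvature is non-positive. Guillarmou-Monard \cite{GuMo} then extended the Pestov-Uhlmann equation to surfaces with such trapping, for $m\leq 1$. They solved it by a Neumann series for metrics close to one of constant negative curvature, assuming that the gradient of the curvature is small. The permitted size of this gradient tends to zero as the Hausdorff dimension of $K$ tends to $3$, because the norm of $\Pi_0=I_0^*I_0$ blows up. The method rests on a commutator formula for which no higher dimensional analogue is known, see \cite[Section 4]{IlMo}.

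We give a convergent inversion formula which needs no smallness assumption and holds for all $n$ and $m$. We view $M$ as a domain in a complete manifold $(M_c,g)$ without boundary, and we assume that for some $0<a\leq b$
\begin{equation}\label{assumptions}
\begin{split}
1)&\ \ \textrm{the sectional curvature $\kappa$ of $M_c$ satisfies $|\kappa|\leq b^2$,}\\
2)&\ \ \int_\rr \big(|\dot Z|^2-\cjg R(Z,\dot\gamma)\dot\gamma,Z\cjd\big) dt\geq a^2\int_\rr|Z|^2dt,\\
3)&\ \ \textrm{the trapped set $K$ of $M$ is hyperbolic or empty.}
\end{split}
\end{equation}
In 2), $\gamma$ is any unit speed geodesic of $M_c$ and $Z$ is any compactly supported normal vector field along it. These conditions hold if $-b^2\leq\kappa\leq-a^2$. They also hold, for some $a,b$ and some extension $M_c$, whenever $M$ is negatively curved and for every surface treated in \cite{GuMo}; see Remark \ref{examples}.

The formula involves three operators. Let $X$ be the geodesic vector field, $\nh$ and $\nv$ the horizontal and vertical gradients, with values in $v^\perp$, and $\mc RZ=R(Z,v)v$. By 2), the \emph{Jacobi operator} $\mc J=-X^2-\mc R$ is invertible on $L^2$; inverting it means solving an ordinary differential equation along each geodesic. The first operator acts on functions on $SM_c$:
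\begin{equation}\label{defPintro}
\mc P_m=X\dv^v\mc J^{-1}(\nh-X\nv)-\dv^v\nv+(n-1+2m).
\end{equation}
The second one acts on the data and takes the place of the fiberwise Hilbert transform. It is $\mc H=-XAI^*$, where $I^*$ extends a function on $\pl_-SM$ as a constant along the flow, and $A$ is a microlocal cutoff, given in \eqref{defA}, which separates the stable from the unstable directions. The third one is the filter
\[ \Lambda=\mc SL^{-1/2}\mc S,\qquad L={\rm Id}+\frac{\nabla^*\nabla}{4nb^2},\]
where $\mc S$ is the orthogonal projector onto the divergence free tensors in $L^2(M_c)$, and $\mc S={\rm Id}$ for $m=0$. We let $H^s$ be the space of symmetric $m$-tensors on $M_c$ with norm $\|f\|_s=\|L^{s/2}f\|_{L^2}$, and we set $H^s_\sol=\mc SH^s$ for $|s|\leq 1$.

\begin{theo}\label{inversion}
Assume \eqref{assumptions} and let $m\geq0$, $\tau>0$. The operator
$W=\tau\Lambda\,{\pi_m}_*\mc P_m\pi_m^*-{\rm Id}$
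is bounded on $H^{1/2}_\sol$. For each smooth symmetric $m$-tensor $f$ with compact support in $M^\circ$, the solenoidal part $f^s=\mc Sf$ satisfies
\begin{equation}\label{formula}
f^s+Wf^s=\tau\Lambda\,{\pi_m}_*\mc P_m\mc H(I_mf).
\end{equation}
\end{theo}

The main result is that $W$ is a contraction, with a uniform bound.

\begin{theo}\label{contraction}
Assume \eqref{assumptions}.

\noindent $(i)$ For $m=0$ and $\tau=a^2/(15(n-1)b^2)$, one has
\[ \|W\|_{H^{1/2}\to H^{1/2}}\leq 1-\frac{a^2}{35\,b^2}.\]
$(ii)$ Let $m\geq1$ and $\kappa\leq0$ on $M_c$. There are $\tau>0$ and $\rho<1$, depending only on $n$, $m$ and $b/a$, such that $W$ has norm at most $\rho$ on $H^{1/2}_\sol$, equipped with the equivalent norm $\cjg\Lambda^{-1}f,f\cjd^{1/2}$.

In both cases, for $f$ as in Theorem \ref{inversion},
\begin{equation}\label{series}
f^s=\tau\sum_{k=0}^\infty(-W)^k\Lambda\,{\pi_m}_*\mc P_m\mc H(I_mf),
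\end{equation}
with geometric convergence in $H^{1/2}$.
\end{theo}

The rate does not involve the derivatives of the curvature, the volume, the injectivity radius or the trapped set, and for functions it does not involve the dimension. An iteration can also be based on the ellipticity and injectivity of $\Pi_0$, but its rate then comes from a compactness argument, and the blow-up of $\|\Pi_0\|$ affects it already in constant curvature. The same formula applies to closed manifolds, with the integrals over closed geodesics as data (Remark \ref{closed}); compare Richardson \cite{Ri} for closed hyperbolic surfaces.

The operator $\mc P_m$ comes from polarizing the energy identity of \cite{PeSh} and \cite{CrSh}. That identity contains the vertical gradient of the solution of the transport equation, which is in general not square integrable when there is trapping. We replace this gradient by the $L^2$ solution of the Jacobi equation that it satisfies. The norm estimate then follows from Proposition \ref{averaging}, a two-sided Riemannian form of the velocity averaging lemma of \cite{GLPS}. For simple non-positively curved manifolds, a sharp stability estimate with a related gain of half a derivative is due to Paternain-Salo \cite{PaSa}. The cutoff $A$ exploits the description of the singularities of the data in \cite{DyGu,Gu2}.

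Let us state the limits of these results. They are linear, and injectivity was already known in the cases covered by Theorem \ref{contraction}. For $m\geq2$ and curvature of both signs we obtain \eqref{formula} but not its solvability. Unlike in \cite{GuMo}, $W$ is not smoothing and the formula is proved for smooth $f$. The operator $\mc H$ is applied only once, and we claim no uniform bound for it.

\section{Preliminaries}

\subsection{Geodesic flow and Jacobi operator}
All functions are real valued. We normalize the Liouville measure so that the fibers of $SM_c$ have mass one, and $\|\cdot\|$, $\cjg\cdot,\cdot\cjd$ refer to $L^2$. Let $\mc N\to SM_c$ be the bundle with fiber $v^\perp$. The gradient of a function $u$ for the Sasaki metric has components $Xu$, $\nh u$ and $\nv u$, the last two being sections of $\mc N$. The field $X$ acts on sections of $\mc N$ by covariant differentiation, and $-\dv^h$, $-\dv^v$ denote the adjoints of $\nh$, $\nv$. By \cite[Lemma 2.1]{PSU},
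\begin{equation}\label{commutators}
\begin{gathered}
\nv X=X\nv+\nh,\qquad \nh X=X\nh-\mc R\nv,\\
\dv^h\nv-\dv^v\nh=(n-1)X.
\end{gathered}
\end{equation}
They imply the Pestov identity \cite[Proposition 2.2]{PSU}: for $u\in C_c^\infty(SM_c)$,
\begin{equation}\label{pestov}
\|\nv Xu\|^2=\cjg\mc J\nv u,\nv u\cjd+(n-1)\|Xu\|^2 .
\end{equation}

Since $M_c$ is complete, $X$ is skew-adjoint on $L^2(SM_c)$ and on $L^2(\mc N)$, with $C_c^\infty$ as a core, and $C_c^\infty(SM_c)$ is dense in $H^1(SM_c)$. If $J$ is a normal Jacobi field, the logarithmic derivative of $b^2|J|^2+|\dot J|^2$ is at most $2b$ in absolute value. Thus $\varphi_t^*$ has norm $\mc O(e^{b|t|})$ on $H^1(SM_c)$, and
\begin{equation}\label{resolvent}
r_\la:=(\la+X)^{-1}=\int_0^\infty e^{-\la t}e^{-tX}dt\quad\textrm{ preserves }H^1(SM_c)\textrm{ for }\la>b.
\end{equation}
Throughout the paper we set
\[ \mu:=2b,\qquad \|Z\|_*:=\|(\mu+X)^{-1}Z\| .\]
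Let $\mc V$ be the domain of $X$ in $L^2(\mc N)$. Then $\|\cdot\|_*$ is a norm on the dual space $\mc V'$, and $\|XZ\|_*\leq\|Z\|$ for $Z\in L^2(\mc N)$.

\begin{lemm}\label{jacobi}
As quadratic forms on $\mc V$, one has $\frac{a^2}{6b^2}(\mu^2-X^2)\leq\mc J\leq\mu^2-X^2$. Consequently $\mc J:\mc V\to\mc V'$ is invertible and
\begin{equation}\label{greenbound}
\|Z\|_*^2\leq\cjg\mc J^{-1}Z,Z\cjd\leq\frac{6b^2}{a^2}\|Z\|_*^2,\qquad Z\in\mc V'.
\end{equation}
\end{lemm}
\begin{proof}
Let $Z\in C_c^\infty(\mc N)$ and $\chi\in C_c^\infty(\rr)$ with $\int\chi^2=1$. Apply assumption 2) to $\sqrt\eps\chi(\eps t)Z(\varphi_t(y))$, integrate over $y\in SM_c$ and let $\eps\to0$. This gives $\mc J\geq a^2$. By assumption 1), $-X^2-b^2\leq\mc J\leq-X^2+b^2$. With $\vartheta=a^2/(a^2+5b^2)\geq a^2/(6b^2)$ we get
\[\mc J\geq\vartheta(-X^2-b^2)+(1-\vartheta)a^2=\vartheta(\mu^2-X^2).\]
Taking inverses yields \eqref{greenbound}.
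\end{proof}

\begin{rem}\label{examples}
A negatively curved $M$ has a complete extension with pinched negative curvature. Extend $g$ to an outer collar as $dr^2+h_r$, $0\leq r\leq\eps$, with $\kappa<0$ and $\pl_rh_r>0$. Continue $h_r$ to a non-decreasing family which is constant for large $r$. If $\omega(r)\geq 0$ is convex and non-decreasing, the Riccati, Gauss and Codazzi equations show that each sectional curvature of $dr^2+e^{2\omega}h_r$ is at most $c\kappa_0-(\omega')^2$, where $0<c\leq1$ and $\kappa_0$ is a sectional curvature of $dr^2+h_r$. It suffices to take $\omega=0$ near $0$ and $\omega'$ equal to a large constant for $r\geq\eps$.

The assumptions also hold if $M_c$ is closed with Anosov geodesic flow. Indeed the index form equals $\int|\dot Z-UZ|^2$, where $U$ is the unstable solution of the Riccati equation. This controls $\int|Z|^2$, because the solutions of $\dot Z=UZ$ decay exponentially in the past, uniformly. By Chen-Erchenko-Gogolev \cite{ChErGo}, a surface with strictly convex boundary, no conjugate points and hyperbolic trapped set embeds isometrically in a closed Anosov surface.
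\end{rem}

\subsection{Solenoidal tensors and the Pestov-Sharafutdinov relation}
Let $D$ be the symmetrized covariant derivative, so that $X\pi_{m-1}^*=\pi_m^*D$, and let $D^*=-{\rm Tr}\,\nabla$ be its adjoint. A tensor is solenoidal if $D^*f=0$; functions count as solenoidal. The operator ${\pi_m}_*$ is the adjoint of $\pi_m^*$. From now on we write $f$ for $\pi_m^*f$ in expressions on $SM_c$, and we put
\[ c_m:=n-1+2m,\qquad T:={\rm Id}-\mu^{-2}X^2\ \textrm{ on }L^2(SM_c).\]
The letter $C$ denotes constants depending only on $n$, $m$ and $b/a$. The next lemma is proved in the Appendix.

\begin{lemm}\label{tensors}
$(i)$ The projector $\mc S$ has norm at most $C$ on $H^s$ for $|s|\leq1$. If $m\geq1$ and $f\in C_c^\infty$, then $f-\mc Sf$ is a weak limit in $H^1$ of tensors $Dp_j$ with $p_j\in C_c^\infty$.

\noindent $(ii)$ For $f\in H^1$ one has $C^{-1}\|f\|_{1/2}\leq\|T^{1/4}f\|\leq C\|f\|_{1/2}$. If $m=0$, then
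\[ 3^{-1/2}\|f\|^2_{1/2}\leq\|T^{1/4}f\|^2\leq\|f\|^2_{1/2}.\]
\end{lemm}

The following integration by parts, which underlies \cite{PeSh}, will be used both for the formula and for the estimates.

\begin{lemm}\label{relationlemma}
If $f\in H^1_\sol$ and $u\in H^1(SM_c)$, then
\begin{equation}\label{relation}
\cjg\nv u,\nh f\cjd+\cjg\nh u,\nv f\cjd+c_m\cjg Xu,f\cjd=0 .
\end{equation}
\end{lemm}
\begin{proof}
By density we take $u\in C_c^\infty$. The last formula in \eqref{commutators} gives
\[\cjg\nv u,\nh f\cjd-\cjg\nh u,\nv f\cjd+(n-1)\cjg Xu,f\cjd=0.\]
If $m=0$ this is \eqref{relation}. If $m\geq1$, the vector $\nv f+mfv$ is dual to $mf_x(v,\dots,v,\cdot)$. Pair it with the full horizontal gradient $\nh u+(Xu)v$ and integrate by parts:
\[\cjg\nh u,\nv f\cjd+m\cjg Xu,f\cjd=m\cjg u,\pi_{m-1}^*D^*f\cjd=0.\]
We add twice this identity to the previous one.
\end{proof}

\subsection{Transport equation and X-ray transform}
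For $F\in C_c^\infty(SM^\circ)$, let $R_+F(y)$ and $R_-F(y)$ be the integrals of $F$ along the forward and backward orbits of $y$, stopped when they leave $SM$. Set $IF=(R_+F)|_{\pl_-SM}$, so that $I_m=I\pi_m^*$. We recall from \cite{DyGu} and \cite[Sections 2 and 4]{Gu2} the following consequences of assumption 3). The sets $\Gamma_\pm$ are compact, have measure zero, and meet $\pl SM$ only in $\pl_\pm SM$. There are continuous subbundles $E_\pm^*\subset T^*_{\Gamma_\pm}SM$, the annihilators of the weak unstable ($+$) and weak stable ($-$) directions, with $E_+^*\cap E_-^*=0$ over $K$. Finally,
\begin{equation}\label{WF}
R_\pm F\in L^2(SM),\qquad XR_\pm F=\mp F,\qquad {\rm WF}(R_\pm F)\subset E_\mp^*\quad\textrm{ in }SM^\circ .
\end{equation}
In particular $I^*IF=R_+F+R_-F$ almost everywhere.

Choose a smooth function $\theta:SM\setminus S\pl M\to[0,1]$, equal to $1$ near $\pl_-SM$ and to $0$ near $\pl_+SM$. The sets $\Gamma_-\cap{\rm supp}(1-\theta)$ and $\Gamma_+\cap{\rm supp}\,\theta$ are compact in $SM^\circ$; let $\chi\in C_c^\infty(SM^\circ)$ equal $1$ near them. Let $A_1$ be a pseudo-differential operator of order $0$ on $SM^\circ$ which is microlocally equal to ${\rm Id}$ near $E_-^*$ and to $0$ near $E_+^*$. We define
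\begin{equation}\label{defA}
A:=\theta+\chi(A_1-\theta)\chi,\qquad \mc H:=-XAI^* .
\end{equation}
Although $IF$ is in general singular on $\Gamma_-$, the operator $\mc H$ turns it into a smooth function.

\begin{lemm}\label{desing}
For $F\in C_c^\infty(SM^\circ)$ there is $u\in C_c^\infty(SM^\circ)$ with $\mc H(IF)=F+Xu$.
\end{lemm}
\begin{proof}
Set
\[u:=R_+F-AI^*IF=({\rm Id}-A)R_+F-AR_-F,\]
so that $Xu=-F+\mc H(IF)$. Near $E_-^*$, the operator $A$ is microlocally equal to $\theta+\chi^2(1-\theta)=1$, and near $E_+^*$ to $\theta(1-\chi^2)=0$. By \eqref{WF}, $u$ is smooth in $SM^\circ$. Near $\pl_-SM$ we have $u=-R_-F=0$, and near $\pl_+SM$ we have $u=R_+F=0$. Near $S\pl M$ both $R_\pm F$ vanish by strict convexity, and so does $u$.
\end{proof}

\section{The inversion formula for $I_m$}

\subsection{The reconstruction identity}
Define the bounded operators
\[\mc D_\pm:=\nh\pm X\nv:H^1(SM_c)\to\mc V'.\]
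By \eqref{commutators}, they satisfy
\begin{equation}\label{Dpm}
\mc D_+=\nv X,\qquad \mc D_-X=\mc J\nv .
\end{equation}
Geometrically, $-\mc J^{-1}\mc D_-\phi$ is the first order displacement of the geodesics when the length element is multiplied by $1+\eps\phi$. The operator \eqref{defPintro} is the one associated with the bounded bilinear form on $H^1(SM_c)$
\begin{equation}\label{defP}
\mc P_m(\phi,\psi):=\cjg\mc J^{-1}\mc D_-\phi,\mc D_+\psi\cjd+\cjg\nv\phi,\nv\psi\cjd+c_m\cjg\phi,\psi\cjd .
\end{equation}
Thus ${\pi_m}_*\mc P_m$ maps $H^1(SM_c)$ to $H^{-1}$, where $\Lambda$ is defined by Lemma \ref{tensors}.

\begin{prop}\label{null}
If $u\in C_c^\infty(SM_c)$ and $\psi\in H^1_\sol$, then $\mc P_m(Xu,\psi)=0$. For every symmetric $m$-tensor $f\in C_c^\infty$, it follows that
\begin{equation}\label{cohom}
\mc S{\pi_m}_*\mc P_m(\pi_m^*f+Xu)=\mc S{\pi_m}_*\mc P_m\pi_m^*f^s.
\end{equation}
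\end{prop}
\begin{proof}
By \eqref{Dpm}, $\mc J^{-1}\mc D_-Xu=\nv u$. Hence
\[\mc P_m(Xu,\psi)=\cjg\nv u,\nh\psi+X\nv\psi\cjd+\cjg X\nv u+\nh u,\nv\psi\cjd+c_m\cjg Xu,\psi\cjd .\]
The two terms containing $X\nv$ cancel, since $X$ is skew-adjoint, and the rest vanishes by \eqref{relation}. For $m\geq1$, apply this to $u=\pi_{m-1}^*p_j$, with $p_j$ from Lemma \ref{tensors}, and pass to the weak limit. We get $\mc P_m(f-f^s,\psi)=0$. So $\mc P_m(f+Xu,\psi)=\mc P_m(f^s,\psi)$ for all $\psi\in H^1_\sol$, which is \eqref{cohom}.
\end{proof}

Lemma \ref{desing} with $F=\pi_m^*f$, followed by \eqref{cohom}, proves the identity \eqref{formula}. The boundedness of $W$ is shown in Section \ref{normW}.

\subsection{An averaging estimate}
By \eqref{greenbound}, the size of $\mc P_m$ is governed by $\|\nh f\|_*$. This norm takes one derivative across the geodesics and removes one along them. We show that on solenoidal tensors it amounts to half a derivative along the geodesics. Let $\sigma:=|X|/\mu$ on $L^2(SM_c)$ and
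\[\mc E(f):=\cjg\sigma\arctan(\sigma)f,f\cjd .\]
The function $\cos\alpha+\alpha\sin\alpha$ increases from $1$ to $\pi/2$ on $[0,\pi/2]$. Putting $\sigma=\tan\alpha$ in the spectral theorem, we obtain
\begin{equation}\label{ET}
\|T^{1/4}f\|^2\leq\|f\|^2+\mc E(f)\leq\frac\pi2\|T^{1/4}f\|^2 .
\end{equation}
Here and in the rest of this section, $\|f\|$ is the norm in $L^2(SM_c)$.

\begin{prop}\label{averaging}
Let $M_c$ be complete with $|\kappa|\leq b^2$. For all $m\geq 0$ and $f\in H^1$ with $D^*f=0$,
\[\Big|\,\|\nh f\|_*^2-c_m\mc E(f)\Big|\leq\frac13\big(\|\nh f\|_*+\|\nv f\|\big)^2 .\]
\end{prop}
\begin{proof}
Write $F=\nh f$ and $G=\nv f$. Fix $\la\geq\mu$, and let $r=r_\la$ and $u=rf$. By \eqref{resolvent}, $u\in H^1(SM_c)$, so $p=\nh u$ and $q=\nv u$ are in $L^2(\mc N)$. Differentiating $(\la+X)u=f$ and using \eqref{commutators},
\[(\la+X)p=F+\mc Rq,\qquad(\la+X)q=G-p .\]
Therefore
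\begin{equation}\label{pq}
p=rF+r\mc Rq,\qquad q=rG-r^2F-r^2\mc Rq .
\end{equation}
We have $\|r\|\leq1/\la$, $\|\mc R\|\leq b^2$ and $\|r^*F\|=\|rF\|\leq\|F\|_*$. The second equation thus gives
\begin{equation}\label{qbound}
\|q\|\leq\frac{\la}{\la^2-b^2}\big(\|G\|+\|F\|_*\big).
\end{equation}

Since $\cjg Xu,f\cjd=\cjg Xu,(\la+X)u\cjd=\|Xu\|^2$, the relation \eqref{relation} reads
$\cjg q,F\cjd+\cjg p,G\cjd+c_m\|Xu\|^2=0$. Substituting \eqref{pq},
\[\cjg r^2F,F\cjd-c_m\|Xrf\|^2=\cjg(r+r^*)F,G\cjd+\cjg r\mc Rq,G-r^*F\cjd .\]
The first term on the right vanishes. Indeed $r+r^*=2\la(\la^2-X^2)^{-1}$ commutes with the involution $Z(x,v)\mapsto Z(x,-v)$, for which $F$ has parity $(-1)^m$ and $G$ has parity $(-1)^{m-1}$. Using \eqref{qbound} for the second term,
\begin{equation}\label{eachlambda}
\big|\cjg r_\la^2F,F\cjd-c_m\|Xr_\la f\|^2\big|\leq\frac{b^2}{\la^2-b^2}\big(\|G\|+\|F\|_*\big)^2 .
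\end{equation}

We integrate over $\la\in[\mu,\infty)$. Since $r_\la^2=-\pl_\la r_\la$,
\[\int_\mu^\infty\cjg r_\la^2F,F\cjd\,d\la=\cjg r_\mu F,F\cjd=\mu\|F\|_*^2 .\]
From $\int_\mu^\infty s^2(\la^2+s^2)^{-1}d\la=s\arctan(s/\mu)$ and the spectral theorem,
\[\int_\mu^\infty\|Xr_\la f\|^2d\la=\mu\,\mc E(f).\]
Finally $\int_\mu^\infty b^2(\la^2-b^2)^{-1}d\la=\frac{\log3}{4}\mu<\mu/3$, and the claim follows from \eqref{eachlambda}.
\end{proof}

\subsection{The norm of the error operator}\label{normW}
We begin with functions, where $\mc P_0$ is symmetric and all constants are explicit.

\begin{prop}\label{functions}
Assume \eqref{assumptions}. For each function $f\in H^1$,
\[\frac{\sqrt3}{4}\|f\|_{1/2}^2\leq\frac{\mc P_0(f,f)}{n-1}\leq\frac{9\pi b^2}{2a^2}\|f\|^2_{1/2}.\]
\end{prop}
\begin{proof}
Here $\nv f=0$, so $\mc P_0(f,f)=\cjg\mc J^{-1}\nh f,\nh f\cjd+(n-1)\|f\|^2$. Proposition \ref{averaging} gives
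\[\tfrac34(n-1)\mc E(f)\leq\|\nh f\|_*^2\leq\tfrac32(n-1)\mc E(f).\]
By \eqref{greenbound}, the ratio of $\mc P_0(f,f)$ to $(n-1)(\|f\|^2+\mc E(f))$ lies between $3/4$ and $9b^2/a^2$. We conclude with \eqref{ET} and Lemma \ref{tensors}$(ii)$.
\end{proof}

Thus $\Lambda{\pi_0}_*\mc P_0\pi_0^*$ extends to a bounded self-adjoint operator on $H^{1/2}$, with quadratic form $\mc P_0$. For $\tau=a^2/(15(n-1)b^2)$, the spectrum of ${\rm Id}+W$ is contained in
\[\Big[\frac{\sqrt3\,a^2}{60\,b^2},\frac{3\pi}{10}\Big]\subset\Big[\frac{a^2}{35\,b^2},1\Big].\]
This proves Theorems \ref{inversion} and \ref{contraction} for $m=0$. For tensors, $\mc P_m$ need not be symmetric, and we use its coercivity.

\begin{prop}\label{coercive}
Assume \eqref{assumptions} and let $m\geq1$, $f,\psi\in H^1_\sol$. Then
\[|\mc P_m(f,\psi)|\leq C\|f\|_{1/2}\|\psi\|_{1/2}.\]
If $\kappa\leq0$, then also $\|f\|^2_{1/2}\leq C\,\mc P_m(f,f)$.
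\end{prop}
\begin{proof}
In each fiber, $f$ is a sum of spherical harmonics of degree at most $m$. Hence
\begin{equation}\label{degree}
\|\nv f\|^2\leq m(m+n-2)\|f\|^2\leq mc_m\|f\|^2 .
\end{equation}
The right side in Proposition \ref{averaging} is at most $\frac23(\|\nh f\|_*^2+\|\nv f\|^2)$. Together with \eqref{degree}, \eqref{ET} and Lemma \ref{tensors}$(ii)$, this yields
\begin{equation}\label{equiv}
C^{-1}\|f\|_{1/2}\leq\|\nh f\|_*+\|f\|\leq C\|f\|_{1/2}.
\end{equation}
Moreover $\|\mc D_\pm f-\nh f\|_*\leq\|\nv f\|$. The first claim follows from \eqref{defP}, \eqref{greenbound} and the Cauchy-Schwarz inequality for $\mc J^{-1}$.

Now let $B=\mc J^{-1}\mc D_-f\in\mc V$. Since $\mc D_+f=\mc JB+2X\nv f$, we can complete a square:
\[\begin{split}
\mc P_m(f,f)&=\cjg\mc JB,B\cjd-2\cjg XB,\nv f\cjd+\|\nv f\|^2+c_m\|f\|^2\\
&=\|XB-\nv f\|^2-\cjg\mc RB,B\cjd+c_m\|f\|^2 .
\end{split}\]
If $\kappa\leq0$, the three terms in the last line are non-negative. By \eqref{greenbound} and \eqref{degree},
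\[\begin{split}
\|\mc D_-f\|_*^2\leq\cjg\mc JB,B\cjd&\leq2\|XB-\nv f\|^2+2\|\nv f\|^2-\cjg\mc RB,B\cjd\\
&\leq2m\,\mc P_m(f,f).
\end{split}\]
So $\|\nh f\|_*^2+\|f\|^2\leq C\,\mc P_m(f,f)$, and \eqref{equiv} gives the second claim.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{inversion} and \ref{contraction}]
By Lemma \ref{tensors}$(i)$, $H^1_\sol$ is dense in $H^{1/2}_\sol$, and the $L^2$ pairing identifies $H^{1/2}_\sol$ with the dual of the Hilbert space $H^{-1/2}_\sol$. The dual norm $|\cdot|$ satisfies $C^{-1}\|f\|_{1/2}\leq|f|\leq\|f\|_{1/2}$. The operator $\Lambda:H^{-1/2}_\sol\to H^{1/2}_\sol$ is the Riesz isomorphism, so this norm comes from the scalar product $(f,\psi)=\cjg\Lambda^{-1}f,\psi\cjd$.

For $Q:=\Lambda{\pi_m}_*\mc P_m\pi_m^*$ we then have $(Qf,\psi)=\mc P_m(f,\psi)$. By Proposition \ref{coercive}, $Q$ extends to $H^{1/2}_\sol$ with $|Qf|\leq C_1|f|$, which completes the proof of Theorem \ref{inversion}. If $\kappa\leq0$, we may choose $C_1=C_1(n,m,b/a)\geq 1$ so that also $(Qf,f)\geq C_1^{-1}|f|^2$. For $\tau=C_1^{-3}$,
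\[|Wf|^2=|f|^2-2\tau(Qf,f)+\tau^2|Qf|^2\leq(1-C_1^{-4})|f|^2 .\]
This proves $(ii)$, and \eqref{series} follows from \eqref{formula}.
\end{proof}

\begin{rem}\label{closed}
The boundary and assumption 3) entered only through Lemma \ref{desing}. By \eqref{cohom}, the series \eqref{series} recovers $f^s$ if $\mc H(I_mf)$ is replaced by any function $\pi_m^*f+Xu$ with $u\in C_c^\infty(SM_c)$.

Suppose that $M_c$ is closed and Anosov, with $\kappa\leq 0$ if $m\geq1$, and write $\pi_m^*f=\bar F+F$ with $\bar F$ constant and $F$ of mean zero. By \cite{Gu1}, the resolvents of the flow give distributions $R_\pm F$ with the last two properties in \eqref{WF}. Their sum $\Pi F$ is the covariance with $F$ along the flow. As in Lemma \ref{desing},
\[\bar F-XA_1\Pi F=\pi_m^*f+Xu,\qquad u=({\rm Id}-A_1)R_+F-A_1R_-F\in C^\infty(SM_c).\]
The quantities $\bar F$ and $\cjg\Pi F,\phi\cjd$ are first and second derivatives of the topological pressure, which is a growth rate of sums over closed geodesics; see \cite{GuKnLe}. In this way $f^s$ is reconstructed from its integrals over closed geodesics, at the rate given by Theorem \ref{contraction}. For $m=2$ this inverts the linearization of the marked length spectrum.
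\end{rem}

\appendix
\section{Sobolev norms of symmetric tensors}

We prove Lemma \ref{tensors}, taking care that no derivative of the curvature appears. Symmetric tensors carry two equivalent parallel scalar products: the usual one, and the one induced by $L^2(S_xM_c)$. In the next lemma $D^*$ may be the adjoint for either of them.

\begin{lemm}\label{korn}
Assume 1) and 2) in \eqref{assumptions}. For each symmetric $k$-tensor $p\in C_c^\infty$ with $k\leq m$,
\begin{gather}
\|\nabla p\|+b\|\nv p\|\leq C\|Dp\|,\label{korn1}\\
\|\nabla^2p\|\leq C\big(\|D^*Dp\|+b\|Dp\|\big).\label{korn2}
\end{gather}
\end{lemm}
\begin{proof}
By Lemma \ref{jacobi} and \eqref{pestov},
\[b\|\nv p\|+\|X\nv p\|\leq C\|\nv Xp\|\leq C\|Dp\|.\]
Since $\nh p=\nv Xp-X\nv p$ and $\|\nabla p\|\leq C(\|\nh p\|+\|Xp\|)$, this gives \eqref{korn1}.

Let $D$ and $D^*$ act also on symmetric tensors with values in $T^*M_c$. For such a $k$-tensor $q$ with compact support, and the usual scalar product, integration by parts and the Ricci identity give
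\[(k+1)\|Dq\|^2=\|\nabla q\|^2+k\|{\rm Tr}\,\nabla q\|^2+\mc O(b^2\|q\|^2).\]
The tensor $D\nabla p-\nabla Dp$ is linear in the action of the curvature on $p$. This action is by infinitesimal rotations of the fibers, so its norm is at most $Cb^2\|\nv p\|\leq Cb\|Dp\|$. Taking $q=\nabla p$, we obtain
\begin{equation}\label{korn3}
\|\nabla^2p\|\leq C\big(\|\nabla Dp\|+b\|Dp\|\big).
\end{equation}
For either scalar product, $D^*\nabla-\nabla D^*$ has order $0$ and norm at most $Cb^2$. Hence
\[\begin{split}
\|\nabla Dp\|^2&\leq\cjg\nabla Dp,D\nabla p\cjd+Cb\|\nabla^2p\|\,\|Dp\|\\
&\leq\cjg D^*Dp,\nabla^*\nabla p\cjd+Cb^2\|Dp\|^2+Cb\|\nabla^2p\|\,\|Dp\| .
\end{split}\]
We insert this in \eqref{korn3} and absorb $\|\nabla^2p\|$ to get \eqref{korn2}.
\end{proof}

Since $M_c$ is complete, $D^*D$ and $\nabla^*\nabla$ are essentially self-adjoint on $C_c^\infty$, by Chernoff's theorem on powers of symmetric first order systems with bounded symbol \cite{Ch}.

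\begin{proof}[Proof of Lemma \ref{tensors}]
$(i)$ Let $m\geq1$, $f\in C_c^\infty$ and $p_\eps=(\eps+D^*D)^{-1}D^*f$. By the spectral theorem, $Dp_\eps\to f-\mc Sf$ in $L^2$ as $\eps\to0$, and $\|D^*Dp_\eps\|\leq\|D^*f\|$. Approximating $p_\eps$ in the graph norm of $D^*D$, we find $p_j\in C_c^\infty$ with $Dp_j\to f-\mc Sf$ in $L^2$ and $\limsup\|D^*Dp_j\|\leq\|D^*f\|$. By \eqref{korn2}, $\limsup\|Dp_j\|_1\leq C\|f\|_1$. This gives the weak convergence and the bound for $\mc S$ on $H^1$. Duality and interpolation give the bound for $|s|\leq1$.

$(ii)$ Use the scalar products for which $\pi_m^*$ and $\pi_{m+1}^*$ are isometries, and set $L_0={\rm Id}+\mu^{-2}D^*D$. Then
\begin{equation}\label{twolevels}
\|T^{1/2}\pi_m^*f\|=\|L_0^{1/2}f\|,\qquad\|T\pi_m^*f\|\leq C_0\|L_0f\|,
\end{equation}
with $C_0\leq C$ by \eqref{korn2}. By interpolation, $T^{1/4}\pi_m^*L_0^{-1/4}$ has norm at most $1$, and $T^{3/4}\pi_m^*L_0^{-3/4}$ has norm at most $C_0^{1/2}$. Polarizing the equality in \eqref{twolevels},
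\[\|L_0^{1/4}f\|^2=\cjg T^{1/4}\pi_m^*f,T^{3/4}\pi_m^*L_0^{-1/2}f\cjd\leq C_0^{1/2}\|T^{1/4}\pi_m^*f\|\,\|L_0^{1/4}f\| .\]
Therefore
\[C_0^{-1}\|L_0^{1/4}f\|^2\leq\|T^{1/4}\pi_m^*f\|^2\leq\|L_0^{1/4}f\|^2 .\]
By \eqref{korn1} the norms $\|L_0^{1/2}f\|$ and $\|f\|_1$ are equivalent, and by interpolation so are $\|L_0^{1/4}f\|$ and $\|f\|_{1/2}$.

For $m=0$ we have $L_0=L={\rm Id}+\ell$, where $\ell=\Delta/(n\mu^2)$ and $\Delta=\nabla^*\nabla$. It remains to check that $C_0=\sqrt3$ is admissible. Integration in the fibers and Bochner's formula give
\[\|X^2f\|^2=\frac{\|\Delta f\|^2+2\|\nabla^2f\|^2}{n(n+2)}\leq\frac{3\|\Delta f\|^2+2(n-1)b^2\|\nabla f\|^2}{n(n+2)} .\]
Since $\mu=2b$, this implies $\mu^{-4}\|X^2f\|^2\leq3\|\ell f\|^2+\frac12\cjg\ell f,f\cjd$. Thus
\[\|Tf\|^2\leq\|f\|^2+\tfrac52\cjg\ell f,f\cjd+3\|\ell f\|^2\leq3\|Lf\|^2 .\qedhere\]
\end{proof}

\end{document}
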